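\documentclass[12pt,sort&compress]{elsarticle}

\usepackage{amsmath,amsthm,amsfonts}
\usepackage{dsfont}

\newcommand{\E}{\mathbf E}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\thf}{\frac{1}{2}}
\newcommand{\ind}{\mathds{1}}
\DeclareMathOperator{\Vol}{V}
\DeclareMathOperator{\pr}{pr}

\theoremstyle{plain} \newtheorem{theorem}{Theorem}[section]
\theoremstyle{plain} \newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition} \newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark} \newtheorem{example}[theorem]{Example}

\begin{document}

\begin{frontmatter}

\title{A direct derivation of the radial mean body from the fractional
  Poisson field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Molchanov and Ralchenko proved that the fractional Poisson field built
  from homothets of a convex body $K$ has the covariance of a Minkowski
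  fractional Brownian field, whose star body is a dilate of a radial
  mean body of $K$. We prove this theorem by one change of variables,
  which turns the expected number of homothets covering one point and
  missing another into the integral that defines the radial mean body.
  No result from integral geometry is used.

  Their two limit theorems involving the polar projection body are also
  recovered by a short argument.
\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec:introduction}

Given an origin-symmetric star body $F$ in $\R^d$ with gauge function
$\|\cdot\|_F$, consider the kernel
\begin{equation}
  \label{eq:cov}
  C_F(u,v)=\thf\left[\|u\|_F^{2H}+\|v\|_F^{2H}-\|u-v\|_F^{2H}\right],
  \qquad u,v\in\R^d\,.
\end{equation}
When this kernel is positive semidefinite, it is the covariance of a
centred Gaussian field $X_F$. Molchanov and Ralchenko \cite{MR} named
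$X_F$ the \emph{Minkowski fractional Brownian field} (MfBf) with Hurst
index $H$ and \emph{associated star body} $F$. The Euclidean ball gives
L\'evy's fractional Brownian field.

Covariances of this form arise from random sets that separate points, an
idea due to Chentsov \cite{Chentsov} for half-spaces and to Takenaka
\cite{Takenaka} for balls. Bierm\'e, Demichel and Estrade \cite{BDE}
studied the field that counts Poisson balls with a power law for the
radii, and represented it as a Chentsov field. In \cite{MR} the balls are
replaced by homothets of an arbitrary convex body $K$. The main result of
that paper, \cite[Th.~4.3]{MR}, states that the covariance is then
\eqref{eq:cov}, where $F$ is an explicit dilate of the radial mean body
$R_{-2H}K$ of Gardner and Zhang \cite{GZ}.

The proof in \cite{MR} writes the variance as an integral of volumes of
symmetric differences, rescales it, and computes these volumes by slicing
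$K$ into parallel chords. A further integration gives a power integral of
chord lengths, which \cite[Lemma~2.1]{GZ} converts into an integral over
$K$. The chords can be avoided by quoting the expression of $R_pK$,
$p\in(-1,0)$, as a Mellin transform of the covariogram, see
\cite[Sec.~9]{HL}, \cite{LP} and \cite[Prop.~18]{Langharst}. This seems to
be the shortest route available in the literature. It still brings the
variance and the radial mean body separately to a third expression.

In this note we show that no intermediate expression is needed. A
homothet covering a given point is described by its size and by the
position of that point in it. In these coordinates the intensity measure
is a product, and the homothet misses a second point exactly when its size
is below a threshold. Integrating a power of the size up to this
threshold gives the definition of $R_{-2H}K$. Such coordinates are
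customary for germ--grain models, and the covariogram formula just
mentioned rests on a corresponding use of Fubini's theorem. The
contribution here is to apply this step to the intensity measure itself,
where it replaces the whole calculation.

Section~\ref{sec:bodies} recalls the radial mean body and checks that it
is well defined. Section~\ref{sec:poisson} proves the theorem, with its
exact constant, for every convex body and every $H\in(0,\thf)$. These two
sections rely on no result of the papers cited above.
Section~\ref{sec:limits}, which is not needed for that proof, treats the
two limit theorems of \cite{MR} with $H=\thf$.

\section{Gauge functions and radial mean bodies}
\label{sec:bodies}

Throughout, $K\subset\R^d$ is a compact convex set with non-empty
interior; it need not be symmetric or contain the origin. We write
$\Vol_d$ for the Lebesgue measure. The boundary of $K$ is a null set and
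is omitted from integrals over $K$.

A \emph{star body} is a set $L=\{z:\; g(z)\leq1\}$, where $g$ is
continuous, positively homogeneous of degree one, and positive away from
the origin. Then $g$ is the \emph{gauge function}
$\|z\|_L=\inf\{s\geq0:\; z\in sL\}$, and
\begin{equation}
  \label{eq:gauge}
  z\notin rL \quad\Longleftrightarrow\quad r<\|z\|_L\,,\qquad r>0\,.
\end{equation}
For $y$ in the interior of $K$, the set $K-y$ is a star body with radial
function $\rho_K(y,z)=\max\{t:\; y+tz\in K\}=\|z\|_{K-y}^{-1}$.

For $p\in(-1,0)$, the radial function of the \emph{radial $p$th mean body}
$R_pK$ is by definition the $p$th mean of $\rho_K(y,\cdot)$ over $y\in K$.
With $p=-2H$ this reads
\begin{equation}
  \label{eq:def-R}
  \|z\|_{R_{-2H}K}^{2H}=\frac{1}{\Vol_d(K)}\int_K\|z\|_{K-y}^{2H}\,dy\,.
\end{equation}
The following fact is known from \cite{GZ}. For completeness we prove it
by the usual comparison with a cone.

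\begin{lemma}
  \label{lemma:finite}
  For $H\in(0,\thf)$, the integral in \eqref{eq:def-R} is finite and
  defines a star body.
\end{lemma}
\begin{proof}
  The integral is unchanged by translating $K$, so let the origin be an
  interior point. If $t=\|y\|_K<1$, then $y+(1-t)K\subset K$ by
  convexity, whence $\|z\|_{K-y}\leq\|z\|_K/(1-t)$. Since
  $\Vol_d(tK)=t^d\Vol_d(K)$,
  \begin{displaymath}
    \int_K(1-\|y\|_K)^{-2H}dy
    =d\Vol_d(K)\int_0^1(1-t)^{-2H}t^{d-1}dt<\infty\,.
  \end{displaymath}
  This gives finiteness and, by dominated convergence, continuity in $z$.
  Homogeneity and positivity are inherited from the integrand.
\end{proof}

The body $R_{-2H}K$ is now known to be convex, by Haddad \cite{Haddad} in
the plane and by Langharst \cite{Langharst} in general. This is not used
below.

\section{Fractional Poisson fields}
\label{sec:poisson}

\subsection{Definition and covering sets}

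Fix $H\in(0,\thf)$, and let $N$ be a Poisson process on
$\R^d\times(0,\infty)$ with intensity measure
\begin{displaymath}
  \nu(dx,dr)=r^{-d-1+2H}\,dx\,dr\,.
\end{displaymath}
A point $(x,r)$ stands for the homothet $x+rK$. The homothets covering
$z\in\R^d$ form the set
\begin{displaymath}
  A_z=\{(x,r):\; z\in x+rK\}\,.
\end{displaymath}

\begin{definition}[{\cite[Def.~4.1]{MR}}]
  The \emph{fractional Poisson field} with shape $K$ and Hurst index $H$
  is
  \begin{equation}
    \label{eq:xi}
    \xi(z)=\int(\ind_{A_z}-\ind_{A_0})\,dN
    =N(A_z\setminus A_0)-N(A_0\setminus A_z)\,,\qquad z\in\R^d\,.
  \end{equation}
\end{definition}

The proof below also shows that both counts are almost surely finite.

\subsection{Identification of the associated star body}

\begin{theorem}[{\cite[Th.~4.3]{MR}}]
  \label{thr:main}
  Let $H\in(0,\thf)$ and
  \begin{displaymath}
    F=\left(\frac{H}{\Vol_d(K)}\right)^{1/(2H)}R_{-2H}K\,.
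  \end{displaymath}
  Then $F$ is origin-symmetric, and $\xi$ is a well-defined centred field
  with covariance $C_F$. In particular, the MfBf $X_F$ exists and has the
  same covariance as $\xi$.
\end{theorem}
\begin{proof}
  Fix $u,v\in\R^d$ and substitute $x=u-ry$, so that $\nu$ becomes
  $r^{2H-1}\,dy\,dr$ and the homothet becomes $u+r(K-y)$. It covers $u$ if
  and only if $y\in K$. For $y$ interior to $K$, by \eqref{eq:gauge}, it
  misses $v$ if and only if $r<\|v-u\|_{K-y}$. By Tonelli's theorem and
  the definition \eqref{eq:def-R},
  \begin{equation}
    \label{eq:key}
    \begin{split}
      \nu(A_u\setminus A_v)
      &=\int_K\int_0^{\|v-u\|_{K-y}}r^{2H-1}\,dr\,dy\\
      &=\frac{1}{2H}\int_K\|v-u\|_{K-y}^{2H}\,dy
      =\thf\|v-u\|_F^{2H}\,,
    \end{split}
  \end{equation}
  which is finite by Lemma~\ref{lemma:finite}.

  For each $r$, the sections $u-rK$ and $v-rK$ of $A_u$ and $A_v$ have
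  the same finite volume. Hence
  $\nu(A_v\setminus A_u)=\nu(A_u\setminus A_v)$, and so $F=-F$. Thus
  \begin{displaymath}
    \xi(v)-\xi(u)=N(A_v\setminus A_u)-N(A_u\setminus A_v)
  \end{displaymath}
  is a difference of two independent Poisson variables, each with mean
  \eqref{eq:key}. It has mean zero and variance $\|v-u\|_F^{2H}$. Since
  $\xi(0)=0$, the identity $2ab=a^2+b^2-(a-b)^2$ gives
  $\E[\xi(u)\xi(v)]=C_F(u,v)$. Being a covariance, $C_F$ is positive
  semidefinite.
\end{proof}

\begin{example}
  For $K=[-1,1]$ and $z>0$ we have $\|z\|_{K-y}=z/(1-y)$, so that
  \begin{displaymath}
    \E\xi(z)^2=\frac{z^{2H}}{H}\int_{-1}^1(1-y)^{-2H}dy
    =\frac{2^{1-2H}}{H(1-2H)}\,z^{2H}\,.
  \end{displaymath}
  This agrees with the univariate constant quoted from \cite{BDE} in
  \cite[Sec.~6.1]{MR}.
\end{example}

\section{Gaussian limits with $H=\thf$}
\label{sec:limits}

The \emph{polar projection body} $\Pi^*K$ has the gauge function
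\begin{displaymath}
  \|z\|_{\Pi^*K}=\|z\|\,\Vol_{d-1}(\pr_{z^\perp}K)\,,\qquad z\neq0\,,
\end{displaymath}
where $\|z\|$ is the Euclidean norm and $\pr_{z^\perp}$ is the orthogonal
projection onto $z^\perp$. Write $\xi_H$ for the field \eqref{eq:xi}. For
$p>\thf$ and $C>0$, define $\eta_{C,p}$ by the same formula, using a
Poisson process with intensity $r^{-d-1+2p}\ind_{r\leq C}\,dx\,dr$.

\begin{theorem}[{\cite[Th.~5.1, 5.2]{MR}}]
  \label{thr:limits}
  In the sense of finite-dimensional distributions,
  \begin{displaymath}
    \sqrt{1-2H}\,\xi_H\to X_{\thf\Pi^*K}\quad(H\uparrow\tfrac12)\,,\qquad
    C^{1/2-p}\eta_{C,p}\to X_{(p-\thf)\Pi^*K}\quad(C\to\infty)\,,
  \end{displaymath}
  where both limits are MfBf's with Hurst index $\thf$.
\end{theorem}
\begin{proof}
  Fix $z\neq0$ and put $b=\|z\|_{\Pi^*K}$. The substitution $x=-ry$ shows
  that the section of $A_0\setminus A_z$ at level $r$ has volume
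  $r^{d-1}\varphi(r)$, where
  \begin{displaymath}
    \varphi(r)=r\Vol_d\bigl(K\setminus(K-z/r)\bigr)\leq r\Vol_d(K)\,.
  \end{displaymath}
  Since the limit involves a projection, we now slice $K$ as in
  \cite{MR}. If $\ell(w)$ is the length of $K\cap(w+\R z)$, then
  \begin{displaymath}
    \varphi(r)=\int_{z^\perp}\min(\|z\|,r\ell(w))\,dw\;\uparrow\;b
    \qquad\text{as } r\to\infty\,.
  \end{displaymath}
  As in the proof of Theorem~\ref{thr:main}, both fields are centred, and
  their variance at $z$ is twice the intensity measure of
  $A_0\setminus A_z$. Substituting $r=Ct$ and using dominated convergence,
  \begin{displaymath}
    C^{1-2p}\,\E\eta_{C,p}(z)^2=2\int_0^1\varphi(Ct)t^{2p-2}dt
    \to\frac{b}{p-\thf}\,.
  \end{displaymath}
  For $\xi_H$, substitute $t=r^{2H-1}$ on the range $r>1$ to get
  \begin{displaymath}
    (1-2H)\E\xi_H(z)^2=2(1-2H)\int_0^1\varphi(r)r^{2H-2}dr
    +2\int_0^1\varphi\bigl(t^{-1/(1-2H)}\bigr)dt\,.
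  \end{displaymath}
  The first term is at most $(1-2H)\Vol_d(K)/H$, and the second tends to
  $2b$. The intensities are invariant under translations in $x$, so the
  increments are stationary. By polarisation, the covariances converge to
  the asserted ones.

  It remains to apply the standard characteristic function argument.
  Write either normalised field as $\eps\zeta$, where $\eps\to0$ is the
  normalising factor, and let $\mu$ be the underlying intensity. For
  $t_1,\dots,t_k\in\R$ and $z_1,\dots,z_k\in\R^d$, put
  $\theta=\eps\sum_jt_j(\ind_{A_{z_j}}-\ind_{A_0})$. By Campbell's theorem
  \cite[Sec.~3.2]{Kingman}, $S=\eps\sum_jt_j\zeta(z_j)$ satisfies
  \begin{displaymath}
    \E e^{\imath S}=\exp\int(e^{\imath\theta}-1)\,d\mu\,,\qquad
    \int\theta\,d\mu=\E S=0\,,\qquad \int\theta^2d\mu=\E S^2\,.
  \end{displaymath}
  The exponent therefore differs from $-\thf\E S^2$ by at most
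  \begin{displaymath}
    \frac16\int|\theta|^3d\mu\leq\frac{\eps}{6}\,\E S^2\sum_j|t_j|\,.
  \end{displaymath}
  This tends to zero, because $\E S^2$ converges.
\end{proof}

\end{document}
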